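\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\Cst}{\mathrm{C}^*}
\newcommand{\wA}{\overline{\fA}^{w*}}
\newcommand{\vtp}{\mathbin{\overline{\otimes}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

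\title{\sc On commutative subalgebras of von Neumann algebras with complemented invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi proved that closed, commutative, operator amenable subalgebras of a finite von Neumann algebra $\cM\subseteq\cB(\cH)$ are similar to $\Cst$-algebras, and Marcoux and Popov removed the finiteness assumption. We replace amenability by a necessary and sufficient condition on the given representation: the weak$^*$ closure of a commutative subalgebra of $\cM$ is similar to a self-adjoint algebra if and only if each of its invariant subspaces has an invariant complement. This holds for every $\cM$ that has no type ${\rm I}_\infty$ summand with abelian commutant. The recent counterexamples to the invariant subspace problem show that it fails for every other $\cM$. For operator amenable algebras we also find the best possible bounds on the similarity, which are linear in the amenability constant.
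\end{abstract}

\section{Introduction}

It is an old problem to recognize when an algebra $\fA\subseteq\cB(\cH)$ is similar to a self-adjoint one. Amenability has been the most studied candidate for a sufficient condition. There is also an evident necessary condition, the \emph{reduction property}: every closed $\fA$-invariant subspace of $\cH$ should have a closed $\fA$-invariant complement. Amenability implies the reduction property, but gives a great deal more. It supplies complements in every representation of $\fA$, together with a uniform bound on the corresponding idempotents.

The results closest to ours are the following.
\begin{itemize}
\item[--] Choi \cite{Choi} showed that if $\fA$ is a closed commutative subalgebra of a finite von Neumann algebra $\cM$, and is operator amenable with constant $\le K$, then $R\fA R^{-1}$ is self-adjoint for some positive invertible $R\in\cM$ with $\norm R\norm{R^{-1}}\le(1+2K)^2$. His bound is $K^2$ when $I$ belongs to the weak$^*$ closure $\wA$. Choi, Farah and Ozawa \cite{CFO} showed that commutativity is needed here.
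\item[--] Marcoux and Popov \cite{MP} proved that any closed commutative subalgebra of $\cB(\cH)$ with Gifford's \emph{total} reduction property \cite{Gifford} is similar to a $\Cst$-algebra. This hypothesis asks for the reduction property in all bounded Hilbert space representations.
\item[--] The reduction property of a single representation was studied by Fong \cite{Fong} and Rosenoer. In particular, an operator with this property is similar to a normal operator provided that it commutes with an injective compact operator with dense range \cite{Rosenoer}.
\end{itemize}

We shall show that the reduction property of the given representation is enough, with one precisely described exception. Call a von Neumann algebra $\cM\subseteq\cB(\cH)$ \emph{exceptional} if it has a non-zero direct summand of type ${\rm I}_\infty$ with abelian commutant. Such a summand is a direct sum of algebras spatially isomorphic to $\cD\vtp\cB(\cK)$, with $\cD$ maximal abelian and $\dim\cK=\infty$. Finite von Neumann algebras and those of type II or III are never exceptional, and neither is any von Neumann algebra in standard form.

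\begin{thm}\label{t:main}
Let $\cM\subseteq\cB(\cH)$ be a von Neumann algebra which is not exceptional, and let $\fA$ be a commutative subalgebra of $\cM$. Then $\fA$ has the reduction property if and only if there is a positive invertible $R\in\cM$ such that $R\,\wA R^{-1}$ is self-adjoint.
\end{thm}

No bound on the complements is assumed, and $\cH$ need not be separable. We actually prove a version for the centre of an arbitrary algebra with the reduction property (Theorem~\ref{t:centre}). When every invariant subspace has an invariant \emph{orthogonal} complement, the result is essentially due to Hoover \cite{Hoover}, in whose work the same exceptional summands appear.

The restriction on $\cM$ is exactly the right one. The operators without invariant subspaces constructed in the recent preprints \cite{ISP,Badea} yield a counterexample inside every exceptional $\cM$ (Example~\ref{e:exceptional}). That example is our only use of those preprints. Since an algebra acting with multiplicity two is never exceptional, we also obtain a criterion with no ambient algebra in it. Write $\fA^{(2)}=\{a\oplus a: a\in\fA\}$.

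\begin{cor}\label{c:twofold}
Let $\fA\subseteq\cB(\cH)$ be commutative. Then $\wA$ is similar to a self-adjoint algebra if and only if $\fA^{(2)}$ has the reduction property. In particular, if every invariant subspace of $T\oplus T$ has an invariant complement, then $T$ is similar to a normal operator.
\end{cor}

Our second theorem gives the final form of the estimates in \cite{Choi}. The existence of a similarity is already contained in the work of Marcoux and Popov, so what is new here is the constants.

\begin{thm}\label{t:constants}
Let $\cM$ be any von Neumann algebra, let $K\ge1$, and let $\fA\subseteq\cM$ be a norm-closed commutative subalgebra which is operator amenable with constant $\le K$. Then $R\fA R^{-1}$ is self-adjoint for some positive invertible $R\in\cM$ satisfying
\[ \norm R\norm{R^{-1}}\le K+\sqrt{K^2-1}. \]
If $I\in\wA$, one can arrange that $\norm R\norm{R^{-1}}\le K$. Neither bound can be lowered for any value of $K$, even for matrix algebras that are amenable with constant $\le K$ as Banach algebras.
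\end{thm}

\subsection*{Ideas behind the proof of Theorem~\ref{t:main}}
As in \cite{Choi}, we look for enough commuting idempotents in $\fA''$, and then make them self-adjoint all at once. As in \cite{MP}, our information comes from invariant complements to the graphs of elements $z$. Marcoux and Popov use a uniform bound on these complements to prove an inequality $\norm z^2\le C\norm{z^2}$, and they finish by passing to other representations of $\fA$. Neither step is open to us.

Instead, a category argument gives a uniform bound for those $z$ whose graphs are close to the graph of $0$ in the strong topology. The main observation is that this local bound propagates: after a fixed rescaling, it also applies to $z^2,z^4,z^8,\dots$. A weak limit formed from the complements to these graphs is then a spectral idempotent for $z$. This settles the case of multiplicity two, and comparison of projections in $\cM'$ does the rest.

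\subsection*{Overview of the contents}
Section~\ref{s:prelim} collects preliminary facts, and Section~\ref{s:graphs} contains the local bound and the construction of idempotents. Theorem~\ref{t:main} is proved in Section~\ref{s:main}, and the estimates of Theorem~\ref{t:constants} in Section~\ref{s:constants}. The examples in Section~\ref{s:examples} show that the hypotheses and the constants are sharp.

\section{Preliminaries}\label{s:prelim}

Hilbert spaces are complex, invariant subspaces are closed, and a von Neumann algebra on $\cH$ contains $I$. Other algebras need not be closed or unital unless we say so. By a \emph{projection} we mean an orthogonal one. The commutant of a set $S\subseteq\cB(\cH)$ is $S'$. Thus $\fA$ has the reduction property precisely when each invariant subspace is the range of an idempotent in $\fA'$.

\subsection{Central idempotents}
For any algebra $\fA\subseteq\cB(\cH)$, put
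\[ \cZ=\cZ(\fA)=\fA'\cap\fA'', \]
and let $\cP$ be the Boolean algebra of idempotents in $\cZ$. The algebra $\cZ$ is unital, commutative and weakly closed, and it lies in every von Neumann algebra containing $\fA$. If $\fA$ is commutative, then $\cZ=\fA''$.

Suppose that $\fA$ has the reduction property, and let $V=e\cH$ be an invariant subspace, where $e=e^2\in\fA'$. Then $V$ is invariant under $\fA''$, and $\fA|_V$ has the reduction property. An operator $x$ on $V$ that commutes with $\fA|_V$ is the restriction of $xe\in\fA'$. Hence
\begin{equation}\label{eq:restrict}
z|_V\in\cZ(\fA|_V)\qquad\text{for all }z\in\cZ(\fA).
\end{equation}

Arguments like the next one are familiar in this subject (cf.\ \cite{Fong,Gifford}).

\begin{lem}\label{l:support}
Let $\fA$ have the reduction property, and let $S\subseteq\cZ$. Then some element of $\cP$ has range $V=\overline{\operatorname{span}}\,S\cH$ and kernel $W=\bigcap_{z\in S}\ker z$.
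\end{lem}

\begin{proof}
Both $V$ and $W$ are invariant under $\fA$ and $\fA'$. Let $e,f\in\fA'$ be idempotents with ranges $V,W$ respectively. For $z\in S$ we have $z(I-e)=(I-e)z=0$, so $\ker e\subseteq W$. We also have $fz=zf=0$, so $f$ vanishes on $V$ and $V\cap W=0$. Therefore $\ker e=W$, and $e$ commutes with $\fA'$.
\end{proof}

We need two classical facts. First, a Boolean algebra of idempotents on a Banach space is bounded if it is $\sigma$-complete as an abstract Boolean algebra (Bade \cite[Theorem~2.2]{Bade}). Second, a bounded Boolean algebra of idempotents on $\cH$ can be turned into projections by conjugating with a positive invertible element of the von Neumann algebra it generates. This is the Day--Dixmier theorem, in the form given in \cite[Section~3]{Choi}.

\begin{lem}\label{l:unitarize}
Let $\fA$ have the reduction property and lie in a von Neumann algebra $\cM$. Then there is a positive invertible $R\in\cM$ such that $R\cP R^{-1}$ consists of projections. The norm-closed span of $R\cP R^{-1}$ is an abelian von Neumann algebra.
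\end{lem}

\begin{proof}
By Lemma~\ref{l:support}, every subset of $\cP$ has a least upper bound, so the two facts above provide $R$. The von Neumann algebra generated by $R\cP R^{-1}$ lies in the weakly closed algebra $R\cZ R^{-1}$. All its projections therefore belong to $R\cP R^{-1}$, and it is their norm-closed span.
\end{proof}

\subsection{Operator amenability}\label{ss:amen}
This subsection is needed only for Theorem~\ref{t:constants}. A norm-closed algebra $\fA\subseteq\cB(\cH)$ is operator amenable with constant $\le K$ when there is a net of finite sums $\Delta_\alpha=\sum_i c_i^\alpha\otimes d_i^\alpha\in\fA\otimes\fA$ such that
\[ \norm{\Delta_\alpha}\le K,\qquad \norm{a\cdot\Delta_\alpha-\Delta_\alpha\cdot a}\to0,\qquad a\sum\nolimits_i c_i^\alpha d_i^\alpha\to a\qquad(a\in\fA). \]
Here tensors carry the operator space projective norm; see \cite[Section~2.1]{Choi}. That norm lies between the Haagerup norm and the Banach space projective norm, and the infimum defining the Haagerup norm of a finite tensor is attained \cite[Chapters~7 and~9]{ER}. We may therefore assume that
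\[ \sum\nolimits_i c_i^\alpha(c_i^\alpha)^*\le KI,\qquad \sum\nolimits_i (d_i^\alpha)^*d_i^\alpha\le KI. \]
Taking weak$^*$ limits along a universal subnet, define maps on $\cB(\cH)$ by
\[ E(x)=\lim_\alpha\sum_i c_i^\alpha x d_i^\alpha,\qquad
\Phi(x)=\lim_\alpha\sum_i (d_i^\alpha)^* x d_i^\alpha,\qquad
\Psi(x)=\lim_\alpha\sum_i c_i^\alpha x (c_i^\alpha)^*. \]
They preserve every von Neumann algebra containing $\fA$. The map $E$ is an $\fA'$-bimodule map with values in $\fA'$, while $\Phi$ and $\Psi$ are positive and have norm $\le K$. For each projection $p$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\abs{\ip{E(p)\xi}{\eta}}^2\le\ip{\Phi(p)\xi}{\xi}\,\ip{\Psi(p)\eta}{\eta}\qquad(\xi,\eta\in\cH).
\end{equation}

Suppose that $\fA$ is also commutative. Then $e=E(I)$ is an identity element for $\wA$. If $P$ is the projection onto an invariant subspace $V$, then $E(P)$ maps $\cH$ into $V$ and agrees with $e$ on $V$. So $E(P)+(I-e)P(I-e)$ is an idempotent in $\fA'$ with range $V$. This is the usual proof that $\fA$ has the reduction property.

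\section{An automatic boundedness result for graphs}\label{s:graphs}

Throughout this section $\fA\subseteq\cB(\cH)$ is an algebra, not necessarily commutative, such that $\fA^{(2)}$ has the reduction property. For $z\in\cZ$, $\xi\in\cH$ and a non-empty finite set $F\subseteq\cH$, put
\[ d(z,\xi)=\inf_{\eta\in\cH}\bigl(\norm{\xi-\eta}+\norm{z\eta}\bigr),\qquad
\abs z_F=\max_{\xi\in F}\max\{d(z,\xi),\,d(z^*,\xi)\}. \]
Note that $\abs{tz}_F\le\abs z_F$ for $0\le t\le1$.

\begin{defn}
Let $C\ge1$. A \emph{$C$-splitting} of $z\in\cZ$ is a pair $q,s\in\fA'$ such that
\[ q+sz=I,\qquad \max\{\norm q,\norm{zq},\norm s,\norm{zs}\}\le C. \]
\end{defn}

Since $z\in\fA''$, both $q$ and $s$ commute with $z$.

\begin{lem}\label{l:local}
There are a finite set $F\subseteq\cH$ and constants $\varepsilon>0$, $C\ge1$ such that every $z\in\cZ$ with $\abs z_F<\varepsilon$ has a $C$-splitting.
\end{lem}

\begin{proof}
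Let $\cL$ be the set of projections onto invariant subspaces of $\fA^{(2)}$, with the strong operator topology. Let $\cL_n$ consist of those $Q\in\cL$ for which some $e\in M_2(\fA')$ satisfies
\[ eQ=Q,\qquad Qe=e,\qquad \norm e\le n. \]
The two equations say that $e$ is an idempotent with the same range as $Q$, so $\cL=\bigcup_n\cL_n$. These conditions survive a strong limit in $Q$ together with a weak limit in $e$. By weak compactness, each $\cL_n$ is closed.

Let $P_z\in\cL$ be the projection onto the graph of $z$, and let $\cG=\{P_z:z\in\cZ\}$. We claim that some $\cL_n$ contains a non-empty relatively open subset of $\cG$.

Suppose not. We choose inductively $Q_n\in\cG\setminus\cL_n$, finite sets $X_n\subseteq\cH\oplus\cH$ and numbers $\delta_n>0$, starting with $X_0=\emptyset$, $\delta_0=1$ and any $Q_1\in\cG\setminus\cL_1$. Given $Q_n$, use the closedness of $\cL_n$ to choose $X_n$ and $\delta_n$ so that
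\begin{equation}\label{eq:avoid}
\text{no $Q\in\cL_n$ satisfies $\norm{(Q-Q_n)x}\le2\delta_n$ for all $x\in X_n$.}
\end{equation}
We may assume that $\delta_n\le\delta_{n-1}/2$, and that $X_n$ contains $X_{n-1}$ and $Q_mX_{n-1}$ for all $m\le n$. By our supposition there is $Q_{n+1}\in\cG\setminus\cL_{n+1}$ with $\norm{(Q_{n+1}-Q_n)x}<\delta_n$ for all $x\in X_n$.

The closed span $\cK$ of $\bigcup_nX_n$ reduces every $Q_n$, and the restrictions $Q_n|_\cK$ converge strongly to a projection $Q_\infty$ on $\cK$. Put
\[ V=\{x\in\cH\oplus\cH:\norm{(I-Q_n)x}\to0\}. \]
This is a closed subspace. It is invariant, because $\norm{(I-Q_n)ax}\le\norm a\norm{(I-Q_n)x}$ for $a\in\fA^{(2)}$. It contains the range of $Q_\infty$ and is orthogonal to the kernel of $Q_\infty$. So the projection $Q\in\cL$ onto $V$ agrees with $Q_\infty$ on $\cK$. By \eqref{eq:avoid}, $Q$ belongs to no $\cL_n$. This contradiction proves the claim.

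Fix $z_0\in\cZ$ and $n\ge1$ such that $\cL_n$ contains a neighbourhood of $P_{z_0}$ in $\cG$. Each $x\in\cH\oplus\cH$ has the form $(\xi,z_0\xi)+(-z_0^*\xi',\xi')$. Approximating these two summands from the graph of $z_0+z$ and from its orthogonal complement, respectively, we get
\[ \norm{(P_{z_0+z}-P_{z_0})x}\le(1+\norm{z_0})\bigl(d(z,\xi)+d(z^*,\xi')\bigr). \]
Hence there are $F$ and $\varepsilon$ such that $P_{z_0+z}\in\cL_n$ whenever $\abs z_F<\varepsilon$.

The invertible matrix $\left[\begin{smallmatrix}I&0\\-z_0&I\end{smallmatrix}\right]\in M_2(\fA')$ carries the graph of $z_0+z$ onto the graph of $z$. So if $\abs z_F<\varepsilon$, the graph of $z$ is the range of an idempotent $[e_{ij}]\in M_2(\fA')$ of norm at most $C=n(1+\norm{z_0})^2$. Then $e_{21}=ze_{11}$, $e_{22}=ze_{12}$ and $e_{11}+e_{12}z=I$. Take $q=e_{11}$ and $s=e_{12}$.
\end{proof}

The next result is our source of idempotents. It separates the part of $\cH$ where $z$ is not too large from the part where it is not too small.

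\begin{prop}\label{p:cut}
Let $F,\varepsilon,C$ be as in Lemma~\ref{l:local}, and put $L=16C^5$. For every $z\in\cZ$ with $\abs z_F<\varepsilon$, there are $p\in\cP$ and $u\in\fA'$ such that
\[ \norm{zp}\le L,\qquad uz=I-p,\qquad\norm u\le L. \]
\end{prop}

\begin{proof}
Put $w=z/(4C^2)$. In this proof $k$ and $n$ range over $\{1,2,4,8,\dots\}$.

\smallskip\noindent\emph{Step 1: the local bound passes to powers.}
Let $q,s$ be a $C$-splitting of some $y\in\cZ$. For $\xi,\eta\in\cH$,
\[ \norm{\xi-q\eta}+\norm{y^2q\eta}\le\norm{\xi-\eta}+\norm{sy\eta}+\norm{(yq)y\eta}\le\norm{\xi-\eta}+2C\norm{y\eta}. \]
The same calculation applies to $y^*,q^*,s^*$. Therefore $\abs{y^2}_F\le\abs{2Cy}_F$.

If $\abs{4C^2w^n}_F<\varepsilon$, then $y=2Cw^n$ has a $C$-splitting, and so $\abs{4C^2w^{2n}}_F<\varepsilon$. By induction this inequality holds for all $n$. Consequently $tw^n$ has a $C$-splitting for all $n$ and all $0<t\le2C$.

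\smallskip\noindent\emph{Step 2: intermediate powers.}
If $q,s$ is a $C$-splitting of $tw^k$, then $w^k=t^{-1}(tw^kq)+tsw^{2k}$. Hence
\begin{equation}\label{eq:convex}
\norm{w^kx}\le Ct^{-1}\norm x+Ct\norm{w^{2k}x}\qquad(x\in\cB(\cH),\ 0<t\le2C).
\end{equation}
Taking $t=1/(2C)$ and iterating gives
\begin{equation}\label{eq:low}
\norm{w^kx}\le4C^2\norm x+\frac kn\norm{w^nx}\qquad(k\le n).
\end{equation}
Next take $t=2C$, and replace $x$ by $w^{n-2k}x$ in \eqref{eq:convex}. This gives $\norm{w^{n-k}x}\le\frac12\norm{w^{n-2k}x}+2C^2\norm{w^nx}$ for $2k\le n$. Iterating from $k=1$ to $k=n/2$, we get
\begin{equation}\label{eq:high}
\norm{w^{n-1}x}\le\frac1n\norm x+4C^2\norm{w^nx}.
\end{equation}

\smallskip\noindent\emph{Step 3: a weak limit.}
Let $q_n,s_n$ be a $C$-splitting of $n^{-1/2}w^n$, and put $v_n=n^{-1/2}w^{n-1}s_n$. Then $v_nw=I-q_n$, and \eqref{eq:low} and \eqref{eq:high} give
\[ \norm{w^kq_n}\le4C^3+Ckn^{-1/2}\quad(k\le n),\qquad\norm{v_n}\le4C^3+Cn^{-3/2}. \]
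Let $(p,v)\in\fA'\times\fA'$ be a cluster point of $(q_n,v_n)$ in the weak operator topology. Then
\[ vw=I-p,\qquad\norm v\le4C^3,\qquad\norm{w^kp}\le4C^3\quad\text{for all }k. \]
For each $x\in\fA'$, the operators
\[ (I-q_n)xp=n^{-1/2}s_nx(w^np)\qquad\text{and}\qquad px(I-q_n)=n^{-1/2}(w^np)xs_n \]
tend to $0$ in norm. It follows that $xp=pxp=px$. Thus $p\in\cZ$, and the case $x=I$ shows that $p$ is idempotent. It remains to put $u=v/(4C^2)$.
\end{proof}

\section{The main proof}\label{s:main}

We begin with the case of multiplicity two.

\begin{prop}\label{p:twofold}
Let $\fA\subseteq\cB(\cH)$ be an algebra such that $\fA^{(2)}$ has the reduction property. Then $\cZ(\fA)$ is similar to an abelian von Neumann algebra.
\end{prop}

\begin{proof}
By restriction, $\fA$ has the reduction property. After applying the similarity of Lemma~\ref{l:unitarize}, we may assume that $\cP$ is the set of projections of an abelian von Neumann algebra $\cD\subseteq\cZ$. Let $F,\varepsilon,L$ be as in Proposition~\ref{p:cut}.

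We shall show that each non-zero $p_1\in\cP$ dominates a non-zero $p_0\in\cP$ with $p_0\cZ\subseteq\cD$. A maximal orthogonal family of such $p_0$ then has sum $I$, and it follows that $\cZ=\cD$.

\smallskip\noindent\emph{Case 1: $p_1$ dominates an atom $p_0$ of $\cP$.}
We show that $p_0\cZ=\Cplx p_0$. If not, choose a non-scalar element $x$ of the Banach algebra $p_0\cZ$ and a boundary point $\lambda$ of its spectrum there. Then $y=x-\lambda p_0$ is a non-zero topological divisor of zero. So there are $c_j\in p_0\cZ$ with $\norm{c_j}=1$ and $\norm{c_jy}\to0$.

By Lemma~\ref{l:support} and the minimality of $p_0$, we have $\overline{y\cH}=p_0\cH$ and $\ker y=\ker p_0$. The second equality gives $\overline{y^*\cH}=p_0\cH$. Hence both $c_j$ and $c_j^*$ tend strongly to $0$.

Fix a unit vector $\xi\in p_0\cH$. For large $j$, the element $z=(L+1)c_j$ satisfies $\abs z_F<\varepsilon$ and $\norm{z\xi}<1/L$. Let $p,u$ be given by Proposition~\ref{p:cut}. If $pp_0=p_0$, then $L+1=\norm{zp}\le L$. If $pp_0=0$, then $1=\norm{uz\xi}<1$. Both are impossible.

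\smallskip\noindent\emph{Case 2: $p_1$ dominates no atom.}
Then $p_1$ dominates an infinite orthogonal sequence of non-zero elements of $\cP$. One of them, say $p_0$, satisfies $\norm{p_0\xi}<\varepsilon$ for all $\xi\in F$. Taking $\eta=(I-p_0)\xi$ in the definition of $d$, we see that $\abs z_F<\varepsilon$ for \emph{every} $z\in p_0\cZ$.

Fix $z\in p_0\cZ$ and $r>0$. Cover the disc $\{\abs\lambda\le\norm z\}$ by open discs of radius $r/L$, with centres $\lambda_1,\dots,\lambda_m$. Apply Proposition~\ref{p:cut} to each $r^{-1}(z-\lambda_ip_0)$, and multiply the resulting projection by $p_0$. We get $f_i\in\cP$ with $f_i\le p_0$, such that
\[ \norm{(z-\lambda_i)f_i}\le Lr \]
and the restriction of $z-\lambda_i$ to $(p_0-f_i)\cH$ has an inverse of norm at most $L/r$.

The restriction of $z$ to the range of $\prod_i(p_0-f_i)$ therefore has empty spectrum, so this product is $0$. Hence $p_0=\sum_ig_i$ for some mutually orthogonal $g_i\in\cP$ with $g_i\le f_i$, and
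\[ \Bigl\lVert z-\sum\nolimits_i\lambda_ig_i\Bigr\rVert=\max_i\norm{(z-\lambda_i)g_i}\le Lr. \]
Since $r$ is arbitrary, $z\in\cD$.
\end{proof}

\begin{thm}\label{t:centre}
Let $\cM\subseteq\cB(\cH)$ be a von Neumann algebra which is not exceptional, and let $\fA\subseteq\cM$ be any subalgebra with the reduction property. Then $R(\fA'\cap\fA'')R^{-1}$ is an abelian von Neumann algebra for some positive invertible $R\in\cM$.
\end{thm}

\begin{proof}
By Lemma~\ref{l:unitarize} we may again assume that $\cP$ is the set of projections of an abelian von Neumann algebra $\cD\subseteq\cZ$. Fix $z\in\cZ$; we must show that $z\in\cD$.

\smallskip\noindent\emph{Claim. Each non-zero projection $e\in\cM'$ dominates a non-zero projection $e_0\in\cM'$ such that $z|_{e_0\cH}$ is similar to a normal operator.}

\smallskip
Suppose first that some projection $f\le e$ in $\cM'$ is not central. Then $(I-f)\cM'f\ne0$. By polar decomposition there are non-zero projections $e_0\le f$ and $e_1\le I-f$ that are equivalent in $\cM'$. The restriction of $\fA$ to $(e_0+e_1)\cH$ has the reduction property, and it is unitarily equivalent to $(\fA|_{e_0\cH})^{(2)}$. The claim now follows from \eqref{eq:restrict} and Proposition~\ref{p:twofold}.

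Otherwise $e$ is central and $\cM'e$ is abelian, so $\cM e$ is of type I. Since $\cM$ is not exceptional, there is a non-zero central projection $e_0\le e$ with $\cM e_0\cong M_n(\cC)$, where $n<\infty$ and the centre $\cC$ is $L^\infty$ of a finite measure space. Put $z_0=z|_{e_0\cH}$. The eigenvalues of a matrix, listed in lexicographic order, are Borel functions of the matrix. So the Cayley--Hamilton theorem gives $\lambda_1,\dots,\lambda_n\in\cC$ with $\prod_l(z_0-\lambda_l)=0$. The subspaces
\[ V_k=\ker\prod_{l\le k}(z_0-\lambda_l),\qquad 0=V_0\subseteq V_1\subseteq\dots\subseteq V_n=e_0\cH, \]
are invariant under $\fA$, and they reduce $\cC$.

Choose an $\fA$-invariant complement $W_k$ to $V_{k-1}$ in $V_k$. It is invariant under $z\in\fA''$. As $z_0$ and $\lambda_k$ induce the same operator on $V_k/V_{k-1}$, the restriction $z|_{W_k}$ is similar to the normal operator $\lambda_k|_{V_k\ominus V_{k-1}}$. Since $e_0\cH$ is the topological direct sum of $W_1,\dots,W_n$, the claim is proved.

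\smallskip
By the claim and Zorn's lemma, there are orthogonal projections $e_i\in\cM'$ with sum $I$ such that each $z_i=z|_{e_i\cH}$ is similar to a normal operator. We do not yet have a uniform bound on these similarities. Let $E_i$ be the idempotent-valued spectral measure of $z_i$. For a Borel set $\omega\subseteq\Cplx$, put
\[ V_\omega=\bigoplus\nolimits_iE_i(\omega)e_i\cH. \]
If $x\in\cB(\cH)$ commutes with $z$, then $e_ixe_j$ intertwines $z_j$ and $z_i$. By the Fuglede--Putnam theorem it also intertwines $E_j(\omega)$ and $E_i(\omega)$. Hence $V_\omega$ is invariant under both $\fA$ and $\fA'$.

Let $p_\omega\in\fA'$ be an idempotent with range $V_\omega$. It maps $V_{\Cplx\setminus\omega}$ into $V_\omega\cap V_{\Cplx\setminus\omega}=0$. Since $V_\omega+V_{\Cplx\setminus\omega}$ is dense in $\cH$, the kernel of $p_\omega$ is exactly $V_{\Cplx\setminus\omega}$. Thus $p_\omega$ commutes with $\fA'$, so it lies in $\cP$ and is self-adjoint.

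The restriction of $p_\omega$ to $e_i\cH$ is $E_i(\omega)$. So every $E_i$ is projection-valued, every $z_i$ is normal, and $z$ is a normal operator whose spectral projections are the $p_\omega\in\cD$. Hence $z\in\cD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $\wA$ is similar to a self-adjoint algebra, then $\fA$ clearly has the reduction property.

For the converse, Theorem~\ref{t:centre} lets us assume that $\cD=\fA''$ is an abelian von Neumann algebra. We finish with an argument that goes back to Sarason \cite{Sarason}. Every normal functional on an abelian von Neumann algebra has the form $x\mapsto\ip{x\xi}{\eta}$. Suppose such a functional on $\cD$ vanishes on $\fA+\Cplx I$. Then $\eta$ is orthogonal to the closure of $(\fA+\Cplx I)\xi$. This subspace is invariant under $\fA$, hence under $\cD$, so it contains $\cD\xi$. The functional is therefore zero.

By the Hahn--Banach theorem, $\cD=\wA+\Cplx I$. So $\wA$ is a closed ideal of $\cD$, and is self-adjoint.
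\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:twofold}]
Apply Theorem~\ref{t:main} to $\fA^{(2)}\subseteq\cB(\cH)^{(2)}$. For the last assertion, take $\fA$ to be the algebra generated by $T$.
\end{proof}

\section{Optimal bounds in the operator amenable case}\label{s:constants}

We shall use shorted operators in the sense of Krein and Anderson--Trapp \cite{AT}. Given $A,x\in\cM$ with $A\ge0$, let $r\in\cM$ be the range projection of $A^{1/2}x$, and put $A/x=A^{1/2}(I-r)A^{1/2}\in\cM$. Then
\[ 0\le A/x\le A,\qquad(A/x)x=0,\qquad\ip{(A/x)\xi}{\xi}=\inf_{\eta\in x\cH}\ip{A(\xi+\eta)}{\xi+\eta}. \]
They play the role that quotient norms play in Paulsen's similarity theorem \cite{Paulsen}.

\begin{proof}[Proof of the estimates in Theorem~\ref{t:constants}]
We use the notation $E,\Phi,\Psi,e$ of Section~\ref{ss:amen}. The algebra $\fA^{(2)}$ is operator amenable, so it has the reduction property. By Corollary~\ref{c:twofold}, $\wA$ is the norm-closed span of its idempotents.

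\smallskip\noindent\emph{Step 1: there is $S\in\cM$ such that}
\begin{equation}\label{eq:S}
K^{-1}e^*e\le S\le KI,\qquad Sf=f^*S\quad\text{\emph{for every idempotent} }f\in\wA.
\end{equation}
Let $e=e_1+\dots+e_n$ be a partition of $e$ into mutually annihilating idempotents of $\wA$. Put $f_k=e_1+\dots+e_k$, and let $P_k\in\cM$ be the projection onto $f_k\cH$, with $P_0=0$. We have $P_k=f_kP_k$ and $P_kf_k=f_k$. Since $f_k\in\fA'\cap\fA''$,
\[ E(P_k)=f_kE(P_k)=E(P_k)f_k=E(f_k)=f_k. \]
So the mutually orthogonal projections $p_k=P_k-P_{k-1}$ satisfy $E(p_k)=e_k$.

Put $S_k=\Phi(p_k)/(I-e_k)$. When $p=p_k$, the left side of \eqref{eq:CS} is unchanged if we add a vector of $(I-e_k)\cH$ to $\xi$. Hence
\[ \abs{\ip{e_k\xi}{\eta}}^2\le\ip{S_k\xi}{\xi}\,\ip{\Psi(p_k)\eta}{\eta}. \]
Let $S'=\sum_kS_k$, so that $S'\le\Phi(I)\le KI$. Taking square roots above, summing over $k$ and using Cauchy--Schwarz, we obtain
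\[ \abs{\ip{e\xi}{\eta}}^2\le K\ip{S'\xi}{\xi}\norm\eta^2. \]
That is, $e^*e\le KS'$. Since $S_k=S_ke_k=e_k^*S_k$, we also have $S'e_k=e_k^*S'$ for each $k$. The partitions of $e$ are directed by refinement, and any weak$^*$ cluster point $S$ of the resulting net of operators $S'$ satisfies \eqref{eq:S}.

\smallskip\noindent\emph{Step 2: the choice of $R$.}
If $I\in\wA$, then $e=I$. In this case we take $R=S^{1/2}$, and $\norm R\norm{R^{-1}}\le K$.

In general, let $\mu=\sqrt{K^2-1}$ and $\sigma=K+\mu$, so that $\sigma^{-1}=K-\mu$. Put
\[ T=S+(\sigma I-S)/e\in\cM. \]
Then $T\le\sigma I$. The second summand annihilates $e\cH$, so $Tf=f^*T$ for every idempotent $f\in\wA$.

We show that $T\ge\sigma^{-1}I$. Let $B=KI-S$, so that $0\le B\le KI$. For $\eta\in e\cH$, \eqref{eq:S} gives
\[ \norm{B\eta}^2\le K\ip{B\eta}{\eta}\le K(K-K^{-1})\norm\eta^2=\mu^2\norm\eta^2. \]
Let $\xi\in\cH$, and put $\zeta=\xi+\eta$. Then
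\begin{align*}
\ip{S\xi}{\xi}+\ip{(\sigma I-S)\zeta}{\zeta}-\sigma^{-1}\norm\xi^2
&=\mu\bigl(\norm\xi^2+\norm\zeta^2\bigr)+\operatorname{Re}\ip{B\eta}{\zeta+\xi}\\
&\ge\tfrac\mu2\bigl(\norm\eta^2+\norm{\zeta+\xi}^2\bigr)-\mu\norm\eta\norm{\zeta+\xi}\ \ge\ 0.
\end{align*}
Taking the infimum over $\eta\in e\cH$ gives $T\ge\sigma^{-1}I$. We take $R=T^{1/2}$, so that $\norm R\norm{R^{-1}}\le\sigma$.

\smallskip\noindent\emph{Step 3: self-adjointness of the norm-closed algebra.}
In either case $RfR^{-1}$ is a projection for each idempotent $f\in\wA$. Thus $\fA_1=R\fA R^{-1}$ is a closed, operator amenable subalgebra of a commutative unital $\Cst$-algebra $\cC$. Such an algebra is self-adjoint, by Runde's version of Sheinberg's theorem \cite{Runde}.

This also follows directly from Theorem~\ref{t:main}. The algebra $\fA_1$ has the reduction property in the universal representation of $\cC$, and conjugation inside the abelian von Neumann algebra $\cC^{**}$ is trivial. So the weak$^*$ closure of $\fA_1$ in $\cC^{**}$ is self-adjoint, and its intersection with $\cC$ is $\fA_1$.
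\end{proof}

\section{Examples for contrast}\label{s:examples}

The first two examples complete the proof of Theorem~\ref{t:constants}. There is nothing to prove when $K=1$, so fix $1<k<K$. Let $U$ be the cyclic shift $\delta_j\mapsto\delta_{j+1}$ on $\Cplx^n$, where $n\ge3$ and the basis is $\delta_0,\dots,\delta_{n-1}$.

\begin{eg}[The unital bound]
Let $W=\operatorname{diag}(k^{-1/2},k^{1/2},1,\dots,1)$, and let $\fA$ be the algebra generated by $u=WUW^{-1}$. Then $\norm u=k$, while $\norm{u^j}\le k^{1/2}$ for $j\not\equiv1\pmod n$. The tensor $\frac1n\sum_{j=1}^nu^j\otimes u^{-j}$ is a diagonal for $\fA$, with Banach space projective norm at most $k+2k^{3/2}/n$. So $\fA$ is amenable with constant $\le K$ when $n$ is large.

If $R\fA R^{-1}$ is self-adjoint, then $RuR^{-1}$ is normal and has finite order, so it is unitary. Hence $\norm R\norm{R^{-1}}\ge k$. Now let $k\to K$.
\end{eg}

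\begin{eg}[The general bound]
Add a basis vector $\delta_\infty$, put $U\delta_\infty=0$, and let $P=U^n$ be the projection onto $\Cplx^n$. Let $W$ be the positive operator which fixes $\delta_1,\dots,\delta_{n-1}$ and satisfies
\[ W^{\pm2}=\begin{bmatrix}k&\pm\sqrt{k^2-1}\\ \pm\sqrt{k^2-1}&k\end{bmatrix}\quad\text{on }\operatorname{span}\{\delta_0,\delta_\infty\}. \]
Let $\fA$ be generated by $u=WUW^{-1}$; its identity element is $e=u^n$. We have $PW^{\pm2}P=\Lambda^2$, where $\Lambda=\operatorname{diag}(k^{1/2},1,\dots,1,0)$. So $\norm{u^j}=\norm{\Lambda U^j\Lambda}$, which equals $k^{1/2}$ for $1\le j<n$ and equals $k$ for $j=n$. The diagonal
\[ \frac1n\Bigl(e\otimes e+\sum_{j=1}^{n-1}u^j\otimes u^{n-j}\Bigr) \]
therefore has norm at most $k+k^2/n$, which is $\le K$ for large $n$.

If $R\fA R^{-1}$ is self-adjoint, then $R(2e-I)R^{-1}$ is unitary. The symmetry $J=2P-I$ satisfies $JWJ=W^{-1}$, so $2e-I=WJW^{-1}=W^2J$. Hence $\norm R\norm{R^{-1}}\ge\norm{W^2}=k+\sqrt{k^2-1}$. Again let $k\to K$.
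\end{eg}

\begin{eg}[Theorem~\ref{t:main} fails in every exceptional algebra]\label{e:exceptional}
Building on the counterexample to the invariant subspace problem in \cite{ISP}, Badea \cite[Theorem~A]{Badea} constructs a quasinilpotent operator $T$ on $\ell^2$ whose only invariant subspaces are $0$ and $\ell^2$. We take this result as given.

Let $\cM$ be exceptional, with a summand $\cM c=\cD\vtp\cB(\cK)$ as in the introduction. Writing $\cK=\ell^2(\Gamma)\otimes\ell^2$, we see that $\cM c$ contains $\cD_1\vtp\cB(\ell^2)$, where $\cD_1=\cD\vtp\ell^\infty(\Gamma)$ is maximal abelian. Let $\fA\subseteq\cM c$ be the commutative algebra generated by $\cD_1\otimes I$ and $I\otimes T$.

Let $P$ be the projection onto an $\fA$-invariant subspace. It commutes with $\cD_1\otimes I$, so $Pc\in\cD_1\vtp\cB(\ell^2)$. Write $\cD_1$ as a direct sum of $L^\infty$-spaces of finite measures. Then $Pc$ is a measurable field of projections onto $T$-invariant subspaces, so $Pc\in\cD_1\otimes I$. It follows that $P\in\fA'$, and $\fA$ has the reduction property. But $\fA$ contains a non-zero quasinilpotent, so it is not similar to a subalgebra of a commutative $\Cst$-algebra.
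\end{eg}

\begin{eg}[Commutativity cannot be omitted from Theorem~\ref{t:main}]\label{e:noncomm}
This is a doubled version of an example in \cite{Gifford}. Let $D_n=I\oplus n^{-1}I$ on $\Cplx^4=\Cplx^2\oplus\Cplx^2$. Let $\fA$ be the span of the operators $e_{mn}\otimes D_mD_n^{-1}$ on $\ell^2\otimes\Cplx^4$, where the $e_{mn}$ are the matrix units. The von Neumann algebra generated by $\fA$ has commutant $M_2\oplus M_2$, so it is not exceptional.

The invariant subspaces of $\fA$ are the spaces $\bigoplus_nD_nY$ with $Y\subseteq\Cplx^4$. Its commutant consists of the operators $\bigoplus_nD_nxD_n^{-1}$, where $x\in M_4$ leaves $0\oplus\Cplx^2$ invariant. Every $Y$ is the range of an idempotent $x$ of this kind: choose a complement to $Y\cap(0\oplus\Cplx^2)$ in $0\oplus\Cplx^2$, and enlarge it to a complement of $Y$. So $\fA$ has the reduction property. However, $\fA'$ is not semisimple, so $\wA$ is not similar to a self-adjoint algebra.
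\end{eg}

\section{Some closing remarks}

\paragraph{Amenability as a consequence}
Commutative $\Cst$-algebras are amenable. So for a weak$^*$-closed commutative subalgebra of a non-exceptional $\cM$, Theorem~\ref{t:main} shows that the reduction property, the total reduction property, operator amenability and amenability are all equivalent. Some passage to the weak$^*$ closure is unavoidable in that theorem, since $\fA$ and $\wA$ have the same invariant subspaces.

\paragraph{The noncommutative problem}
In view of Example~\ref{e:noncomm}, the natural hypothesis for a noncommutative algebra is Gifford's complete reduction property, which is the reduction property of the infinite ampliation. We have not been able to decide whether every weak$^*$-closed algebra with this property is similar to a self-adjoint one. Theorem~\ref{t:centre} deals only with the centre of such an algebra, because Proposition~\ref{p:cut} depends on $z$ commuting with its splittings.

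\end{document}
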